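\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TR}{\mathbb{TR}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bu}{\mathbf{u}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Principal minor inequalities]{Principal Minor Inequalities with Exponentially Large Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ratios of products of principal minors which are bounded on the totally positive $n\times n$ matrices. It has been conjectured that such a ratio never exceeds $1$. We show that there is not even a bound in terms of the number of minors involved: for an absolute constant $D$, there are bounded ratios with $D$ principal minors in the numerator and $D$ in the denominator whose suprema grow exponentially with $n$. This remains true for symmetric matrices. To prove it, we compare the consequences of the three-term Grassmann--Pl\"ucker relations over the real numbers and over the real tropical hyperfield, which we state in the language of matroids over tracts of Baker and Bowler.
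\end{abstract}

\maketitle

\section{Introduction}

Inequalities between products of principal minors are among the oldest results of matrix theory. The best known, due to Hadamard, Fischer, and Koteljanskii, hold both for positive definite matrices and for {\bf totally positive} matrices, meaning real matrices whose minors are all positive. Totally positive matrices satisfy many further inequalities of this kind, and in the cases which have been classified the best constant is $1$. In this paper we show that the best constant can be exponentially large in the size of the matrix, even when the number of minors is fixed.

\subsection{Bounded ratios}

Let $\TP_n$ be the set of totally positive $n\times n$ matrices, and let $[n]=\{1,\ldots,n\}$. We write $A[I,J]$ for the minor of $A$ with row set $I$ and column set $J$, and we put $A[X]=A[X,X]$ and $A[\emptyset]=1$. A {\bf principal ratio of degree $D$} is a function
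\[
R(A)=\frac{A[X_1]\cdots A[X_D]}{A[Y_1]\cdots A[Y_D]},\qquad X_i,Y_i\subseteq[n].
\]
We call $R$ {\bf bounded} if it is bounded above on $\TP_n$.

The {\bf bounded ratio conjecture} for principal minors asserts that every bounded principal ratio is at most $1$ (see \S\ref{sec:FGJ} for its history). One might hope at least for a bound depending only on $D$. Our main result rules out both.

\begin{theorem}\label{thm:main}
There are an integer $D$ and a constant $\gamma>0$ with the following property. For every sufficiently large $n$, there are a principal ratio $R$ of degree $D$ which is bounded on $\TP_n$ and a symmetric matrix $A\in\TP_n$ such that $R(A)\geq e^{\gamma n}$.
\end{theorem}

One step of the construction involves a generic choice, and we do not compute $D$ or $\gamma$.

\subsection{Two tracts}

The minors of a matrix form a Grassmann--Pl\"ucker function, and such functions make sense over any {\bf tract}. We use two tracts. The values of a ratio are computed over $\RR$, but its boundedness can be checked over the real tropical hyperfield $\TR$. We therefore look for an inequality which holds over $\TR$ and fails over $\RR$.

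A dimension count produces a real matrix $P$ for which a certain vector $v$ of logarithms of cross ratios does not occur over $\TR$. This is not yet an inequality, because the vectors which do occur form a non-convex set. To obtain one, we join many copies of $P$ in a cycle. The principal minors of the resulting matrix have a sharp bend along a hyperplane with normal vector $v$. Over $\TR$, the copies cannot all have vectors proportional to $v$, and if their vectors differ from one another then permuting them at random smooths out the bend. This gives a bounded principal ratio which exceeds $1$.

Taking powers of this ratio increases its degree along with its value. We instead evaluate it on many diagonal blocks simultaneously. The interaction between the blocks turns out to be controlled by a single instance of Fischer's inequality, however many blocks there are.

\subsection{Relation to the work of Fallat, Gekhtman, and Johnson}\label{sec:FGJ}

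The problem of describing the bounded ratios was posed by Fallat and Johnson \cite{FJ}. Fallat, Gekhtman, and Johnson \cite{FGJ} solved it for principal ratios when $n\leq5$ and when $D=2$, and Skandera \cite{Skandera} extended the latter result to arbitrary minors.

The conjecture that bounded ratios are at most $1$ grew out of \cite{FGJ}. It is stated, for arbitrary minors, by Boocher and Froehle \cite{BF}, together with the stronger conjecture that bounded ratios are subtraction-free in the weights of a planar network. Both are listed as open by Gekhtman, Greenberg, and Soskin \cite{GGS}, who establish the bound $1$ for $4\times4$ matrices and for full rank cluster algebras of finite type. A still stronger conjecture, on factorization into primitive ratios, was disproved by Soskin and Gekhtman \cite{SG}.

Theorem~\ref{thm:main} stays within the original setting of principal minors. It also shows that the degree $2$ theorem of \cite{FGJ} has no analogue in large fixed degree, whatever constant one allows.

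\subsection{Relation to the work of Baker and Bowler}

From \cite{BB} we take the language in which linear subspaces and their signed tropical shadows are objects of one kind, related by push-forward along homomorphisms of tracts and sharing one theory of minors. We work throughout with their {\em weak} axioms, which involve only three-term relations. Every tropical inequality below is derived from these relations.

\subsection{Other related work}

The matroids over $\TR$ which we use are the positive tropical Pl\"ucker vectors of \cite{SW,ALS}. Those papers show that they are realizable, but we will not need this. The use of degenerations to decide boundedness is well established; see \cite{HJ,SG,HHSW,BK}. Our cyclic gluing is modeled on the swirls of \cite{OVW}.

Constants greater than $1$ are known for other classes of matrices. Hall and Johnson \cite{HJ} found a bounded principal ratio on $4\times4$ positive definite matrices whose supremum is now known to be $27/16$ \cite{BoBo,Sendov}. Optimal constants for Lorentzian matrices are studied in \cite{HHSW,BK}.

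\subsection{Structure of the paper}

In Section~\ref{sec:tracts} we introduce tropical matrices and give a criterion for boundedness. In Section~\ref{sec:statements} we construct the ratios and state the results which lead to Theorem~\ref{thm:main}. Their proofs are collected in Section~\ref{sec:proofs}.

\section{Totally positive matrices over tracts}\label{sec:tracts}

\subsection{Examples of tracts}

Following \cite{BB}, a {\bf tract} $F=G\cup\{0\}$ consists of an abelian group $G$ and a $G$-stable set $N_G\subseteq\NN[G]$ of {\bf null} sums, such that $0$ is null, $1$ is not, and $1+g$ is null for exactly one $g\in G$, denoted $-1$. A {\bf homomorphism} is a group homomorphism taking null sums to null sums.

\begin{example}
(Fields) A field is a tract whose null sums are the formal sums which evaluate to zero.
\end{example}

\begin{example}
(Real tropical hyperfield, cf.~\cite{Viro}) The tract $\TR$ has group $\{\pm1\}\times\RR$, where $\RR$ is written additively. A non-empty formal sum of elements $(\epsilon_i,a_i)$ is null if both signs occur among the terms for which $a_i$ is largest.
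\end{example}

\begin{example}\label{ex:puiseux}
(Leading terms) Let $K$ be the real closed field of real Puiseux series in $t^{-1}$, ordered by the sign of the leading coefficient. Sending a nonzero series to its sign and its degree in $t$ defines a homomorphism $K\to\TR$. Indeed, in a vanishing sum the leading coefficients of the terms of largest degree add up to zero.
\end{example}

\subsection{Weak Grassmann--Pl\"ucker functions}

Let $E$ be a finite totally ordered set. We need only matroids whose underlying matroid is uniform, and we record an alternating function by its values on increasing tuples. A {\bf weak Grassmann--Pl\"ucker function} of rank $r$ is then a map $\varphi$ from the $r$-subsets of $E$ to $G$ such that
\begin{equation}\label{eq:GP}
\varphi(Lab)\varphi(Lcd)-\varphi(Lac)\varphi(Lbd)+\varphi(Lad)\varphi(Lbc)\in N_G
\end{equation}
whenever $|L|=r-2$ and $a<b<c<d$ lie outside $L$. Here $Lab$ means $L\cup\{a,b\}$. Composing $\varphi$ with a homomorphism of tracts gives another such function, its {\bf push-forward}.

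Over $\TR$, suppose that all signs are positive, so that $\varphi(Z)=(1,p(Z))$. Then \eqref{eq:GP} becomes
\begin{equation}\label{eq:trop}
p(Lac)+p(Lbd)=\max\{p(Lab)+p(Lcd),\ p(Lad)+p(Lbc)\}.
\end{equation}

\subsection{Tropical matrices}

Let $E_n=\{1<\cdots<n<n'<\cdots<1'\}$. Each $n$-subset of $E_n$ is uniquely of the form
\[
\langle I,J\rangle=I\cup\{j'\;:\;j\in[n]\setminus J\},\qquad I,J\subseteq[n],\quad |I|=|J|.
\]
Given an $n\times n$ matrix $A$ over a field, form the $n\times2n$ matrix whose column $i$ is the $i$th row of $A$ and whose column $j'$ is $(-1)^{n-j}$ times the $j$th unit vector. Its maximal minor on $\langle I,J\rangle$ is $A[I,J]$. Thus the minors of a totally positive matrix over an ordered field satisfy \eqref{eq:GP}.

\begin{defn}
A {\bf tropical matrix} of size $n$ is a real-valued function $p$ on the $n$-subsets of $E_n$ which satisfies \eqref{eq:trop}. We write $p[I,J]=p(\langle I,J\rangle)$ and $p[X]=p[X,X]$.
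\end{defn}

Matroid minors give the following analogue of the Schur complement.

\begin{lemma}\label{lem:minor}
Let $p$ be a tropical matrix of size $n$, and let $B,Y\subseteq[n]$ be disjoint. Identify $B$ with $\{1,\ldots,|B|\}$ in increasing order. Then $q[I,J]=p[I\cup Y,J\cup Y]$, for $I,J\subseteq B$, defines a tropical matrix of size $|B|$.
\end{lemma}

\begin{proof}
We have $q(Z)=p(Z\cup Z_0)$ for $Z\subseteq B\cup B'$, where $Z_0$ is the fixed set $Y\cup\{j':j\notin B\cup Y\}$. Hence each relation \eqref{eq:trop} for $q$ is one for $p$.
\end{proof}

\subsection{Push-forwards and boundedness}

A {\bf form} of size $n$ is a linear functional
\[
\Lambda(f)=\sum_{X\subseteq[n]}\alpha_Xf(X)
\]
on set functions, with rational coefficients satisfying $\sum_X\alpha_X=0$. We write $\Lambda(A)$ for its value at $X\mapsto\log A[X]$, and $\Lambda(p)$ for its value at $X\mapsto p[X]$. If $\Lambda$ has integer coefficients, then $e^{\Lambda(A)}$ is a principal ratio whose degree is the sum of the positive coefficients. We call $\Lambda$ {\bf tropically valid} if $\Lambda(p)\leq0$ for all tropical matrices $p$ of size $n$.

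\begin{proposition}\label{prop:bounded}
If $\Lambda$ is a tropically valid form with integer coefficients, then the principal ratio $R(A)=e^{\Lambda(A)}$ is bounded.
\end{proposition}

\begin{proof}
Otherwise, the first-order sentence ``for every $y$ there is a totally positive $n\times n$ matrix $A$ with $R(A)>y$'' holds over $\RR$. By Tarski's transfer principle it holds over the field $K$ of Example~\ref{ex:puiseux}. Take $y=t$ and push the minors of $A$ forward to $\TR$. The result is a tropical matrix $p$ with $\Lambda(p)=\deg R(A)\geq1$, a contradiction.
\end{proof}

\section{Inequalities between principal minors}\label{sec:statements}

\subsection{Exchange inequalities}

For $a<b$ in $E_n$, the {\bf move} $a\to b$ applies to sets which contain $a$ but not $b$, and replaces $a$ by $b$. Two moves $a\to b$ and $c\to d$ are {\bf separated} if $b<c$ or $d<a$.

\begin{lemma}\label{lem:moves}
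Let $\mu$ and $\nu$ be sequences of moves, each of which can be applied to the $n$-set $Z\subseteq E_n$. Suppose that every move of $\mu$ is separated from every move of $\nu$. Then every tropical matrix satisfies
\[
p(\mu\nu Z)+p(Z)\geq p(\mu Z)+p(\nu Z).
\]
The same holds for the logarithms of the minors of a matrix in $\TP_n$, and in that case the inequality is strict if $\mu$ and $\nu$ are non-empty.
\end{lemma}

For subsets of $[n]$ of equal size, write $X\preceq\tilde X$ if the $i$th smallest element of $X$ is at most that of $\tilde X$ for every $i$. The following are tropical versions of degree $2$ inequalities, whose real versions are covered by \cite{FGJ,Skandera}.

\begin{proposition}\label{prop:exchange}
Let $p$ be a tropical matrix of size $n$.
\begin{enumerate}
\item The function $X\mapsto p[X]$ is submodular.
\item Let $B\subseteq[n]$ be an interval and let $X\preceq\tilde X$ be subsets of $B$. Let $Y,\tilde Y\subseteq[n]\setminus B$ satisfy $Y\cap J\preceq\tilde Y\cap J$ for each maximal interval $J$ of $[n]\setminus B$. Then
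\[
p[\tilde X\cup Y]-p[X\cup Y]\leq p[\tilde X\cup\tilde Y]-p[X\cup\tilde Y].
\]
\item If $X\preceq\tilde X$ and every element of $Y$ exceeds every element of $\tilde X$, then
\[
p[\tilde X\cup Y]-p[\tilde X]\leq p[X\cup Y]-p[X].
\]
\end{enumerate}
\end{proposition}

\subsection{A dimension count}

Let $S$ be the set of $3$-subsets of $[40]$, ordered by $\preceq$. Its least element is $o=\{1,2,3\}$ and its greatest element is $u=\{38,39,40\}$. Put $S^+=S\setminus\{o\}$, so that $|S^+|=9879$.

\begin{proposition}\label{prop:dimension}
There is a finite union $\cH\subseteq\RR^{S^+}$ of linear hyperplanes with the following properties.
\begin{enumerate}
\item For all tropical matrices $q_0,q_1$ of size $40$,
\[
\bigl(q_1[s]-q_1[o]-q_0[s]+q_0[o]\bigr)_{s\in S^+}\in\cH.
\]
\item There is a matrix $P\in\TP_{40}$ such that the vector $v\in\RR^{S^+}$ given by
\begin{equation}\label{eq:v}
v(s)=2\log\frac{P[234,s]\,P[123,o]}{P[123,s]\,P[234,o]}
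\end{equation}
has positive entries and does not belong to $\cH$.
\end{enumerate}
\end{proposition}

We fix $\cH$, $P$, and $v$ for the rest of the paper, and we put $v(o)=0$.

\subsection{Ridge functions}

Divide $[40m]$ into $m$ consecutive blocks of length $40$. A tuple $x\in S^m$ determines a set $X(x)\subseteq[40m]$, which meets the $i$th block in the translate $x_i+40(i-1)$. In this way every set function restricts to a function on $S^m$.

We call a function on $S^m$ {\bf additive} if it has the form $\sum_ig_i(x_i)$. Put $h(z)=\log(1+e^z)$, and for $T\in\RR$ define the {\bf ridge function}
\[
f_T(x)=h\Bigl(\sum_{i=1}^mv(x_i)-T\Bigr).
\]

\begin{proposition}\label{prop:ridge}
For every $m\geq1$ and every $T$, the function $f_T$ is a limit of functions $x\mapsto\log A[X(x)]-g(x)$, where $A\in\TP_{40m}$ is symmetric and $g$ is additive.
\end{proposition}

\subsection{An inequality which holds over $\TR$ but not over $\RR$}\label{sec:seed}

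Given $T\geq\max_sv(s)$, put
\[
k_s=\lfloor T/v(s)\rfloor\quad(s\in S^+),\qquad m=2\max_sk_s.
\]
Let $\bo,\bu\in S^m$ be the constant tuples with entries $o$ and $u$. Write $x^{i\leftarrow s}$ for the tuple obtained from $x$ by changing its $i$th entry to $s$. For $f:S^m\to\RR$, define vectors $V_1,\ldots,V_m\in\RR^{S^+}$ and their mean $\bar V$ by
\[
V_i(s)=f(\bu^{i\leftarrow s})-f(\bu^{i\leftarrow o})-f(\bo^{i\leftarrow s})+f(\bo),\qquad\bar V=\frac1m\sum_{i=1}^mV_i.
\]

Let $s,t\in S^+$ and let $U,W\subseteq[m]$ be disjoint. Write $s_Ut_W$ for the tuple equal to $s$ on $U$, to $t$ on $W$, and to $o$ elsewhere, and define $s_U$ and $t_W$ similarly. Put
\begin{align*}
M(s,U;t,W)&=f(s_Ut_W)-f(s_U)-f(t_W)+f(\bo),\\
\Phi(s,U;t,W)&=\sum_{i\in U}V_i(s)+\sum_{i\in W}V_i(t)-2M(s,U;t,W).
\end{align*}
Let $\bar\Phi(s,t)$ be the average of $\Phi(s,U;t,W)$ over all disjoint $U,W$ with $|U|=k_s$ and $|W|=k_t$. Finally, for a positive integer $\kappa$, put
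\begin{equation}\label{eq:Lambda}
\Psi=\sum_{s\in S^+}\bigl(\bar\Phi(s,s)+\bar\Phi(s,u)\bigr),\qquad\Lambda_{\kappa,T}(f)=\kappa\,\bar V(u)-\Psi.
\end{equation}
All of these expressions are linear in $f$, have rational coefficients, and vanish on additive functions. In particular, $\Lambda_{\kappa,T}$ is a form of size $40m$.

\begin{theorem}\label{thm:seed}
There is a positive integer $\kappa$ such that, for all sufficiently large $T$, the form $\Lambda_{\kappa,T}$ is tropically valid and $\Lambda_{\kappa,T}(A_0)>0$ for some symmetric $A_0\in\TP_{40m}$.
\end{theorem}

\subsection{Amplification in fixed degree}

Let $\Lambda(f)=\sum_X\alpha_Xf(X)$ be a form of size $b$ with integer coefficients, and let $d$ be the sum of its positive coefficients. Divide $[2\ell b]$ into consecutive intervals
\[
B_1<\Gamma_1<B_2<\Gamma_2<\cdots<B_\ell<\Gamma_\ell
\]
of length $b$, and put $B=\bigcup_jB_j$ and $\Gamma=\bigcup_j\Gamma_j$. For $X\subseteq[b]$, let $X^j$ be its translate in $B_j$. Define a form of size $2\ell b$ by
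\begin{equation}\label{eq:amplified}
\begin{aligned}
\Lambda^{(\ell)}(f)={}&\sum_{X\subseteq[b]}\alpha_X\,f(\Gamma\cup X^1\cup\cdots\cup X^\ell)\\
&+d\,\bigl(f(B\cup\Gamma)+f(\emptyset)-f(B)-f(\Gamma)\bigr).
\end{aligned}
\end{equation}
The corresponding principal ratio has degree $3d$ for every $\ell$.

\begin{theorem}\label{thm:amplify}
If $\Lambda$ is tropically valid, then so is $\Lambda^{(\ell)}$. If $A$ is block diagonal, with a fixed matrix $A_0\in\TP_b$ on each $B_j$ and the identity on each $\Gamma_j$, then $\Lambda^{(\ell)}(A)=\ell\,\Lambda(A_0)$.
\end{theorem}

\subsection{Consequences}

Theorems~\ref{thm:seed} and \ref{thm:amplify} imply Theorem~\ref{thm:main}. They also show that real principal minors can be far from the convex hull of the tropical ones.

\begin{corollary}\label{cor:distance}
There is a constant $\gamma'>0$ such that, for all sufficiently large $n$, some symmetric $A\in\TP_n$ satisfies
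\[
\max_{X\subseteq[n]}\bigl|\log A[X]-q[X]\bigr|\geq\gamma'n
\]
for every non-negative linear combination $q$ of tropical matrices.
\end{corollary}

\begin{remark}
A bounded ratio of degree $D$ is at most $e^{O(Dn^2)}$. Indeed, $\TP_n$ consists of the path matrices of a fixed planar network with $O(n^2)$ edges and positive weights, and each minor is a sum of at most $2^{O(n^2)}$ monomials in the weights \cite{FZ}. Raising all weights to a large power shows that a bounded ratio becomes at most $1$ when each minor is replaced by its largest monomial. We do not know where the true exponent lies between $n$ and $n^2$, or whether one can take $D=3$ in Theorem~\ref{thm:main}.
\end{remark}

\section{Proofs}\label{sec:proofs}

A real matrix is {\bf totally non-negative} if all of its minors are non-negative. We will use Whitney's theorem \cite{Whitney} that every totally non-negative $n\times n$ matrix is a limit of matrices in $\TP_n$.

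\subsection{The exchange inequalities}

\begin{proof}[Proof of Lemma~\ref{lem:moves}]
For single moves $a\to b$ and $c\to d$ with $b<c$, the assertion is
\[
p(Lbd)+p(Lac)\geq p(Lbc)+p(Lad),
\]
which follows from \eqref{eq:trop}. For a matrix in $\TP_n$ it follows, with strict inequality, from \eqref{eq:GP}.

In general, $\mu$ and $\nu$ involve disjoint sets of elements. We may therefore apply the first $i$ moves of $\mu$ and the first $j$ moves of $\nu$ to $Z$, obtaining a set $Z_{i,j}$. Now sum the inequalities
\[
p(Z_{i,j})-p(Z_{i-1,j})-p(Z_{i,j-1})+p(Z_{i-1,j-1})\geq0
\]
over all $i,j\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
For (1), let $i<j$ lie outside $X$. Applying \eqref{eq:trop} to $i<j<j'<i'$ with $L=\langle X,X\rangle\setminus\{i',j'\}$ gives
\[
p[X\cup i]+p[X\cup j]\geq p[X\cup\{i,j\}]+p[X].
\]
These inequalities imply submodularity.

If $X\preceq\tilde X$, one can pass from $X$ to $\tilde X$ by steps which replace an element $i$ by an absent element $i+1$, where $\min X\leq i<\max\tilde X$. To do so, always raise the largest element which has not reached its target. On $\langle X,X\rangle$, such a step consists of the moves $i\to i+1$ and $(i+1)'\to i'$. The moves coming from steps inside $B$ are separated from those coming from steps outside $B$, so (2) follows from Lemma~\ref{lem:moves}.

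For (3), take $Z=\langle X\cup Y,X\cup Y\rangle$. Let $\mu$ carry $X$ to $\tilde X$ as above, and let $\nu$ consist of the moves $y\to y'$ for $y\in Y$, which remove $Y$ from both the rows and the columns. Each step of $\mu$ satisfies $i+1<y<y'<(i+1)'$, so the moves are separated. Lemma~\ref{lem:moves} gives $p[\tilde X]+p[X\cup Y]\geq p[\tilde X\cup Y]+p[X]$.
\end{proof}

\subsection{The dimension count}

The first part of the following argument is the usual proof of Fekete's criterion for total positivity, carried out over $\TR$.

\begin{proof}[Proof of Proposition~\ref{prop:dimension}]
Let $q$ be a tropical matrix of size $40$, and consider the pairs $(I,J)$ with $|I|=|J|\leq3$. Call such a pair {\em solid} if $I$ and $J$ are intervals. Including the empty pair, there are at most $3\cdot40^2+1=4801$ solid pairs.

Suppose that $I$ is not an interval. Let $a=\min I$ and $c=\max I$, choose $j\notin I$ with $a<j<c$, and choose $e\in J$. Apply \eqref{eq:trop} to $a<j<c<e'$ with $L=\langle I,J\rangle\setminus\{a,c\}$. Writing $+$ and $-$ for adding and removing elements, we obtain
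\begin{align*}
q[I,J]=\max\bigl\{\,&q[I-c+j,J]+q[I-a,J-e],\\
&q[I-a+j,J]+q[I-c,J-e]\,\bigr\}-q[I-a-c+j,J-e].
\end{align*}
If $J$ is not an interval, choose $a<j<c$ in the same way for $J$, and choose $e\in I$. Then \eqref{eq:trop} for $e<c'<j'<a'$, with $L=\langle I,J\rangle\setminus\{e,j'\}$, gives the same formula with the roles of rows and columns exchanged.

In either case, each pair on the right is of smaller size than $(I,J)$, or is of the same size and has a smaller value of $(\max I-\min I)+(\max J-\min J)$. By induction, once we specify which term attains each maximum, every $q[I,J]$ is a fixed integer linear combination of the values at solid pairs. Hence $(q[s])_{s\in S}$ lies in one of finitely many rational subspaces of dimension at most $4801$.

The vectors in (1) therefore lie in finitely many rational subspaces of dimension at most $9602<9879$. Enlarge each of these to a hyperplane with an integer normal vector, and let $\cH$ be the union of these hyperplanes.

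For (2), let $(\beta_s)$ be one of the normal vectors. The equation $\sum_s\beta_sv(s)=0$ says that
\[
\prod_{s\in S^+}\left(\frac{P[234,s]\,P[123,o]}{P[123,s]\,P[234,o]}\right)^{\beta_s}=1.
\]
The minors of a matrix of indeterminates are pairwise non-associate irreducible polynomials, and $P[234,s]$ occurs here with exponent $\beta_s$. So this equation does not hold identically. Since $\TP_{40}$ is open and non-empty, it contains a matrix $P$ satisfying none of these finitely many equations, and then $v\notin\cH$.

Finally, apply Lemma~\ref{lem:moves} to $P$ and $Z=\langle123,o\rangle$, where $\mu$ is the move $1\to4$ and $\nu$ consists of moves between primed elements which carry the column set $o$ to $s$. This gives $v(s)>0$ for $s\in S^+$.
\end{proof}

\subsection{Realizing ridge functions}

\begin{proof}[Proof of Proposition~\ref{prop:ridge}]
Let $P_0$ consist of the first four rows of $P$. Let $C$ be the matrix with rows $0,\ldots,3m$ and columns $1,\ldots,40m$ whose $i$th block of columns contains $P_0$ in rows $3i-3,\ldots,3i$ and zeros elsewhere.

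We can write $C=Q\cdot\operatorname{diag}(P_0,\ldots,P_0)$, where the columns of $Q$ are unit vectors whose nonzero entries lie in weakly increasing rows. Every minor of $Q$ is $0$ or $1$, and every minor of the second factor is zero or a product of minors of $P_0$. By the Cauchy--Binet formula, $C$ is totally non-negative.

Let $C_r(x)$ be the minor of $C$ on the columns $X(x)$ and all rows except $r$. For $r=3m$ and $r=0$ the submatrix is block triangular, so
\[
C_{3m}(x)=\prod_{i=1}^mP[123,x_i],\qquad C_0(x)=\prod_{i=1}^mP[234,x_i].
\]
Put $\zeta=e^{-T}(P[123,o]/P[234,o])^{2m}$. For $\tau>0$, let $\Delta=\operatorname{diag}(1,\tau,\ldots,\tau,\zeta)$, of size $3m+1$, and let $A_\tau=C^{\mathsf T}\Delta C$. The Cauchy--Binet formula gives
\[
\tau^{1-3m}A_\tau[X(x)]=C_{3m}(x)^2+\zeta\,C_0(x)^2+\frac{\zeta}{\tau}\sum_{0<r<3m}C_r(x)^2.
\]
In particular, these principal minors are positive. By \eqref{eq:v},
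\[
\lim_{\tau\to\infty}\Bigl(\log A_\tau[X(x)]-(3m-1)\log\tau-2\sum_i\log P[123,x_i]\Bigr)=f_T(x),
\]
and the terms subtracted on the left are additive.

It remains to approximate each $A_\tau$ by symmetric totally positive matrices. Add zero rows to $\Delta^{1/2}C$ to make it square, and use Whitney's theorem to write the result as a limit of matrices $H_j\in\TP_{40m}$. The matrices $H_j^{\mathsf T}H_j$ are symmetric and totally positive, and they converge to $A_\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:seed}}

We use the notation of \S\ref{sec:seed}. The first two lemmas concern $\TR$, and the third concerns $\RR$.

\begin{lemma}\label{lem:Phi}
Let $f(x)=p[X(x)]$ for a tropical matrix $p$ of size $40m$. Then $V_i\in\cH$ for all $i$, and
\[
\Phi(s,U;t,W)\geq\Bigl|\sum_{i\in U}V_i(s)-\sum_{i\in W}V_i(t)\Bigr|.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:minor}, there are tropical matrices $q_0,q_1$ of size $40$ with $q_0[s]=f(\bo^{i\leftarrow s})$ and $q_1[s]=f(\bu^{i\leftarrow s})$ for all $s\in S$. Thus $V_i\in\cH$ by Proposition~\ref{prop:dimension}(1).

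Fix $s$ and put $\partial_i(y)=f(y^{i\leftarrow s})-f(y^{i\leftarrow o})$. Proposition~\ref{prop:exchange}(2) shows that
\[
\partial_i(\bo)\leq\partial_i(y)\leq\partial_i(\bu)\qquad\text{for all }y\in S^m.
\]
Let $U_i=\{j\in U:j<i\}$. Changing the entries in $U$ from $o$ to $s$ one at a time, we find that
\[
M(s,U;t,W)=\sum_{i\in U}\bigl(\partial_i(s_{U_i}t_W)-\partial_i(s_{U_i})\bigr)\leq\sum_{i\in U}V_i(s).
\]
By symmetry, $M(s,U;t,W)\leq\sum_{i\in W}V_i(t)$. The lemma follows from the identity $a+b-2\min(a,b)=|a-b|$.
\end{proof}

\begin{lemma}\label{lem:tropical}
For each fixed $\kappa$, the form $\Lambda_{\kappa,T}$ is tropically valid when $T$ is sufficiently large.
\end{lemma}

\begin{proof}
Let $f$ be as in Lemma~\ref{lem:Phi}. We first show that the vectors $V_i$ are close to their mean. We use Khintchine's inequality in the form
\begin{equation}\label{eq:khintchine}
\mathbb E\Bigl|\sum_{l=1}^k\epsilon_la_l\Bigr|\geq\Bigl(\frac13\sum_{l=1}^ka_l^2\Bigr)^{1/2}\geq\frac1{\sqrt{3k}}\sum_{l=1}^k|a_l|,
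\end{equation}
where the $\epsilon_l$ are independent uniform signs. (For $\xi=\sum\epsilon_la_l$, the first inequality follows from $\mathbb E\xi^4\leq3(\mathbb E\xi^2)^2$ and H\"older's inequality $\mathbb E\xi^2\leq(\mathbb E|\xi|)^{2/3}(\mathbb E\xi^4)^{1/3}$.)

Fix $s\in S^+$ and write $k=k_s$. Choose a uniformly random sequence $i_1,j_1,\ldots,i_k,j_k$ of distinct elements of $[m]$, and put $a_l=V_{i_l}(s)-V_{j_l}(s)$. Applying Lemma~\ref{lem:Phi} with $U=\{i_1,\ldots,i_k\}$ and $W=\{j_1,\ldots,j_k\}$ gives $\bar\Phi(s,s)\geq\mathbb E|\sum_la_l|$. Exchanging $i_l$ with $j_l$ preserves the distribution of the sequence, so we may insert independent random signs in this sum. By \eqref{eq:khintchine}, $\bar\Phi(s,s)\geq\sqrt{k/3}\;\mathbb E|a_1|$. Hence
\begin{equation}\label{eq:spread}
\frac1m\sum_i|V_i(s)-\bar V(s)|\leq\frac1{m^2}\sum_{i,j}|V_i(s)-V_j(s)|\leq\mathbb E|a_1|\leq\sqrt{3/k_s}\;\bar\Phi(s,s).
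\end{equation}

Next we locate the mean. Averaging Lemma~\ref{lem:Phi} with $t=u$ gives
\begin{equation}\label{eq:mean}
|k_s\bar V(s)-k_u\bar V(u)|\leq\bar\Phi(s,u).
\end{equation}
Define $w\in\RR^{S^+}$ by $w(s)=T/k_s$, and put $\lambda=k_u\bar V(u)/T$ and $k_{\min}=\min_sk_s$. Then \eqref{eq:mean} says that $|\bar V(s)-\lambda w(s)|\leq\bar\Phi(s,u)/k_s$. Combining this with \eqref{eq:spread} and summing over $s$, we obtain
\begin{equation}\label{eq:line}
\frac1m\sum_i\|V_i-\lambda w\|\leq\sqrt{3/k_{\min}}\;\Psi,
\end{equation}
where $\|\cdot\|$ is the $\ell^1$-norm. In particular, $\Psi\geq0$.

As $T\to\infty$ we have $w\to v$. Since $\cH$ is closed and $v\notin\cH$, there are constants $\eta,\rho>0$, depending only on $v$ and $\cH$, such that $\operatorname{dist}(w,\cH)\geq\eta$ and $\|w\|\leq\rho$ for all large $T$. Since $V_i\in\cH$ and $\cH$ is stable under scalar multiplication, $\|V_i-\lambda w\|\geq|\lambda|\eta$. Therefore
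\[
V_i(u)\leq\|V_i\|\leq\|V_i-\lambda w\|+|\lambda|\rho\leq(1+\rho/\eta)\,\|V_i-\lambda w\|.
\]
By \eqref{eq:line},
\[
\kappa\,\bar V(u)\leq\kappa\,(1+\rho/\eta)\sqrt{3/k_{\min}}\;\Psi.
\]
The coefficient of $\Psi$ does not depend on $p$, and it tends to zero as $T\to\infty$. Once it is at most $1$, we have $\Lambda_{\kappa,T}(p)\leq0$ for all $p$.
\end{proof}

\begin{lemma}\label{lem:real}
For $f=f_T$, we have $\Psi\leq2|S^+|\,(2\max_sv(s)+4\log2)$, and $\bar V(u)\to v(u)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
The function $h$ is increasing and $1$-Lipschitz, and $v(s)>0$. It follows that $V_i(s)\leq v(s)$.

Let $|U|=k_s$ and $|W|=k_t$, and put $a=k_sv(s)$ and $b=k_tv(t)$. Then $T-v(s)<a\leq T$ and $T-v(t)<b\leq T$. Since $h(z)\geq\max(z,0)$ for all $z$, and $h(z)\leq\log2$ for $z\leq0$,
\begin{align*}
M(s,U;t,W)&=h(a+b-T)-h(a-T)-h(b-T)+h(-T)\\
&\geq a+b-T-2\log2.
\end{align*}
Thus
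\[
\Phi(s,U;t,W)\leq2T-a-b+4\log2\leq v(s)+v(t)+4\log2,
\]
which gives the bound on $\Psi$. Finally,
\[
\bar V(u)=h\bigl(mv(u)-T\bigr)-h\bigl((m-1)v(u)-T\bigr)-h\bigl(v(u)-T\bigr)+h(-T).
\]
Since $m\geq2k_u$, we have $mv(u)-T\geq T-2v(u)\to\infty$. So the difference of the first two terms tends to $v(u)$, while the last two terms tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
Choose $\kappa$ such that $\kappa v(u)$ exceeds the bound on $\Psi$ in Lemma~\ref{lem:real}. For all large $T$, we then have $\Lambda_{\kappa,T}(f_T)>0$, and $\Lambda_{\kappa,T}$ is tropically valid by Lemma~\ref{lem:tropical}. Since $\Lambda_{\kappa,T}$ vanishes on additive functions, Proposition~\ref{prop:ridge} provides a symmetric $A_0\in\TP_{40m}$ with $\Lambda_{\kappa,T}(A_0)>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:amplify}}

The argument uses the chain rule for entropy, with $p[X]$ in the role of entropy.

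\begin{proof}[Proof of Theorem~\ref{thm:amplify}]
Let $p$ be a tropical matrix of size $2\ell b$. For disjoint sets $X,Y$, write $p[X\mid Y]=p[X\cup Y]-p[Y]$. By Proposition~\ref{prop:exchange}(1), this does not increase when $Y$ is enlarged. For subsets $Y_j\subseteq B_j$, put
\[
e(Y_1,\ldots,Y_\ell)=\sum_{j=1}^\ell p[Y_j\mid\Gamma]-p[Y_1\cup\cdots\cup Y_\ell\mid\Gamma].
\]
This vanishes when all the $Y_j$ are empty. Adding an element $y\in B_j\setminus Y_j$ to $Y_j$ changes it by
\[
p[y\mid\Gamma\cup Y_j]-p[y\mid\Gamma\cup Y_1\cup\cdots\cup Y_\ell]\geq0.
\]
Hence $0\leq e(Y_1,\ldots,Y_\ell)\leq e(B_1,\ldots,B_\ell)$.

We have $B_1\cup\cdots\cup B_{j-1}\preceq\Gamma_1\cup\cdots\cup\Gamma_{j-1}$, and $B_j$ lies to the right of both sets. Parts (1) and (3) of Proposition~\ref{prop:exchange} therefore give
\[
p[B_j\mid\Gamma]\leq p[B_j\mid\Gamma_1\cup\cdots\cup\Gamma_{j-1}]\leq p[B_j\mid B_1\cup\cdots\cup B_{j-1}].
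\]
The right-hand sides add up to $p[B]-p[\emptyset]$. Consequently
\begin{equation}\label{eq:fischer}
0\leq e(Y_1,\ldots,Y_\ell)\leq\Pi:=p[B]+p[\Gamma]-p[B\cup\Gamma]-p[\emptyset].
\end{equation}

By Lemma~\ref{lem:minor}, there are tropical matrices $q_j$ of size $b$ with $q_j[X]=p[\Gamma\cup X^j]$. Using $\sum_X\alpha_X=0$, we obtain
\[
\sum_X\alpha_X\,p[\Gamma\cup X^1\cup\cdots\cup X^\ell]=\sum_{j=1}^\ell\Lambda(q_j)-\sum_X\alpha_X\,e(X^1,\ldots,X^\ell).
\]
Each $\Lambda(q_j)$ is non-positive, and the negative coefficients $\alpha_X$ add up to $-d$. By \eqref{eq:fischer}, the right-hand side is at most $d\,\Pi$. This says that $\Lambda^{(\ell)}(p)\leq0$.

For the block diagonal matrix $A$, we have $A[\Gamma\cup X^1\cup\cdots\cup X^\ell]=A_0[X]^\ell$ and $A[B\cup\Gamma]=A[B]\,A[\Gamma]$. Substituting in \eqref{eq:amplified} gives $\Lambda^{(\ell)}(A)=\ell\,\Lambda(A_0)$.
\end{proof}

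\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:distance}]
Fix $\kappa$ and $T$ as in Theorem~\ref{thm:seed} and clear denominators. We obtain a tropically valid form $\Lambda$ of some size $b$, with integer coefficients, and a symmetric $A_0\in\TP_b$ with $\theta:=\Lambda(A_0)>0$. Let $d$ be the sum of the positive coefficients of $\Lambda$, and put
\[
D=3d,\qquad\gamma=\frac{\theta}{8b}.
\]

Let $n\geq2b$ and put $\ell=\lfloor n/(2b)\rfloor$, so that $\ell\geq n/(4b)$. Regard $\Lambda^{(\ell)}$ as a form of size $n$. It is tropically valid by Theorem~\ref{thm:amplify} and Lemma~\ref{lem:minor}. By Proposition~\ref{prop:bounded}, $R=e^{\Lambda^{(\ell)}}$ is a bounded principal ratio of degree $D$.

Let $A_1$ be the block diagonal matrix of Theorem~\ref{thm:amplify}, extended to size $n$ by an identity block. It is symmetric and totally non-negative, its principal minors are positive, and $\Lambda^{(\ell)}(A_1)=\ell\theta\geq2\gamma n$. By Whitney's theorem, there are matrices $H\in\TP_n$ arbitrarily close to the identity. For each of them, $A=H^{\mathsf T}A_1H$ is symmetric, and it is totally positive by the Cauchy--Binet formula. If $H$ is close enough to the identity, then $\Lambda^{(\ell)}(A)\geq\gamma n$. This proves the theorem.

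If $q$ is a non-negative linear combination of tropical matrices, then $\Lambda^{(\ell)}(q)\leq0$. The absolute values of the coefficients of $\Lambda^{(\ell)}$ add up to at most $2D$, so
\[
\gamma n\leq\Lambda^{(\ell)}(A)-\Lambda^{(\ell)}(q)\leq2D\max_X\bigl|\log A[X]-q[X]\bigr|.
\]
This proves the corollary with $\gamma'=\gamma/(2D)$.
\end{proof}

\begin{thebibliography}{HHSW25}

\bibitem[ALS21]{ALS}
Nima Arkani-Hamed, Thomas Lam, and Marcus Spradlin.
Positive configuration space.
{\em Comm. Math. Phys.}, 384:909--954, 2021.

\bibitem[BB19]{BB}
Matthew Baker and Nathan Bowler.
Matroids over partial hyperstructures.
{\em Adv. Math.}, 343:821--863, 2019.

\bibitem[BF08]{BF}
Adam Boocher and Bradley Froehle.
On generators of bounded ratios of minors for totally positive matrices.
{\em Linear Algebra Appl.}, 428:1664--1684, 2008.

\bibitem[BK26]{BK}
Lorenzo Baldi and Mario Kummer.
A note on bounded ratios.
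{\tt arXiv:2609.03934}, 2026.

\bibitem[BoB26]{BoBo}
Tobias Boege and Ludovick Bouthat.
Sharp inequalities for products of principal minors of positive definite matrices.
{\tt arXiv:2606.23632}, 2026.

\bibitem[FGJ03]{FGJ}
Shaun~M. Fallat, Michael~I. Gekhtman, and Charles~R. Johnson.
Multiplicative principal-minor inequalities for totally nonnegative matrices.
{\em Adv. in Appl. Math.}, 30:442--470, 2003.

\bibitem[FJ00]{FJ}
Shaun~M. Fallat and Charles~R. Johnson.
Determinantal inequalities: ancient history and recent advances.
In {\em Algebra and its Applications}, volume 259 of {\em Contemp. Math.}, pages 199--212. Amer. Math. Soc., 2000.

\bibitem[FZ00]{FZ}
Sergey Fomin and Andrei Zelevinsky.
Total positivity: tests and parametrizations.
{\em Math. Intelligencer}, 22(1):23--33, 2000.

\bibitem[GGS24]{GGS}
Michael Gekhtman, Zachary Greenberg, and Daniel Soskin.
Multiplicative inequalities in cluster algebras of finite type.
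{\tt arXiv:2409.06642}, 2024.

\bibitem[HHSW25]{HHSW}
Daoji Huang, June Huh, Daniel Soskin, and Botong Wang.
Bounded ratios for Lorentzian matrices.
{\tt arXiv:2510.25030}, 2025.

\bibitem[HJ08]{HJ}
H.~Tracy Hall and Charles~R. Johnson.
Bounded ratios of products of principal minors of positive definite matrices.
{\tt arXiv:0806.2645}, 2008.

\bibitem[OVW96]{OVW}
James Oxley, Dirk Vertigan, and Geoff Whittle.
On inequivalent representations of matroids over finite fields.
{\em J. Combin. Theory Ser. B}, 67:325--343, 1996.

\bibitem[Sen26]{Sendov}
Hristo Sendov.
A bounded determinantal ratio for positive definite matrices.
{\tt arXiv:2607.27216}, 2026.

\bibitem[SG22]{SG}
Daniel Soskin and Michael Gekhtman.
On bounded ratios of minors of totally positive matrices.
{\tt arXiv:2204.11962}, 2022.

\bibitem[Ska04]{Skandera}
Mark Skandera.
Inequalities in products of minors of totally nonnegative matrices.
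{\em J. Algebraic Combin.}, 20:195--211, 2004.

\bibitem[SW21]{SW}
David Speyer and Lauren~K. Williams.
The positive Dressian equals the positive tropical Grassmannian.
{\em Trans. Amer. Math. Soc. Ser. B}, 8:330--353, 2021.

\bibitem[Vir10]{Viro}
Oleg Viro.
Hyperfields for tropical geometry I. Hyperfields and dequantization.
{\tt arXiv:1006.3034}, 2010.

\bibitem[Whi52]{Whitney}
Anne~M. Whitney.
A reduction theorem for totally positive matrices.
{\em J. Analyse Math.}, 2:88--92, 1952.

\end{thebibliography}

\end{document}
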